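\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Oh}{\ensuremath{\mathcal{O}}}
\newcommand{\mwis}{\textsc{Maximum Weight Independent Set}\xspace}
\newcommand{\simv}{\operatorname{sim}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}

\begin{document}

\title{Polynomial-time Algorithms for Maximum Independent Set and\\
Sparse Induced Subgraphs in Graphs of Bounded Linear Sim-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph has small \emph{sim-width} if it can be recursively split by cuts that are crossed by no
large induced matching. Sim-width is bounded whenever treewidth, clique-width, mim-width,
tree-independence number, or induced matching treewidth is. \mwis is known to be solvable in
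quasipolynomial time on graphs of bounded sim-width, and it is open whether polynomial time is
possible. We give polynomial-time algorithms in two cases: when a \emph{linear} decomposition of any
fixed width is given, and when an arbitrary decomposition of width one is given. In both cases we
can also find a maximum-weight induced subgraph of bounded treewidth that satisfies a fixed
$\mathsf{CMSO}_2$ sentence. This includes \textsc{Feedback Vertex Set}.

The algorithms follow from a combinatorial theorem: every cut of such a decomposition has a
polynomial-size family of anticomplete pairs that covers all independent sets. For a single cut
considered on its own this is false, even if no induced matching of size two crosses it.

We also determine the complexity of \textsc{$d$-Scattered Set} on graphs given with a linear
decomposition of fixed width $s\ge 2$:
\begin{itemize}
\item For even $d$, it is solvable in polynomial time, even if $d$ is part of the input.
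\item For every fixed odd $d\ge 3$, it is NP-hard, and has no $2^{o(n)}$-time algorithm under the
Exponential-Time Hypothesis (ETH).
\end{itemize}
\end{abstract}

\section{Introduction}

The \mwis problem (MWIS) asks for a heaviest set of pairwise nonadjacent vertices in a
vertex-weighted graph. A long line of work tries to identify the restrictions on induced subgraphs
that make this problem tractable.

Bacs\'o, Lokshtanov, Marx, Pilipczuk, Tuza, and van Leeuwen~\cite{BLMPTL} solved MWIS in
subexponential time on $P_t$-free graphs. Their algorithm branches on vertices of high degree until
the treewidth becomes small. Refined branching later gave quasipolynomial time on $P_t$-free
graphs~\cite{GL}, and on $H$-free graphs whenever every component of $H$ is a path or a subdivided
claw~\cite{GLMPPR}. In such algorithms, guessing a vertex of the solution costs a factor of $n$ and
improves a potential by only a constant factor. This leaves logarithms in the exponent, and it is a
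recurring problem to decide when they can be removed.

We study this problem for graphs that exclude induced matchings along the cuts of a decomposition.
The \emph{sim-value} of a cut $(A,B)$ of a graph $G$ is the maximum size of an induced matching of
$G$ all of whose edges join $A$ to $B$. The \emph{width} of a branch decomposition of $V(G)$ is the
largest sim-value of its cuts, and the \emph{sim-width} of $G$, introduced by Kang, Kwon,
Str{\o}mme, and Telle~\cite{KKST}, is the minimum possible width. A \emph{layout} is a linear order
of $V(G)$; its cuts separate a prefix from the rest. Using only layouts gives the \emph{linear
sim-width}. Chordal graphs have sim-width at most one, and co-comparability graphs have linear
sim-width at most one~\cite{KKST}. If $G$ is $(s+1)K_2$-free, then every layout of $G$ has width at
most $s$.

Polynomial-time algorithms for MWIS are known under several stronger hypotheses. Farber~\cite{Farber}
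(for $s=2$) and Alekseev~\cite{Alekseev} proved that $sK_2$-free graphs have polynomially many
maximal independent sets. Yolov~\cite{Yolov} used this idea for graphs of bounded induced matching
treewidth. If a decomposition is given, the problem is also polynomial for bounded
mim-width~\cite{BTV} and, more generally, for bounded one-sided mim-width~\cite{BKR}. The last two
parameters bound the matchings that become induced after deleting the edges inside both sides, or one
side, of the cut. As a result, the independent sets of one side have only polynomially many
neighborhoods in the other side, and dynamic programming applies.

A cut of small sim-value has no such property. For bounded sim-width, Bergougnoux, Korhonen, and
Razgon~\cite{BKR} gave a quasipolynomial-time branching algorithm, which does not need a
decomposition. To our knowledge no polynomial-time algorithm was known, even with a given
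decomposition that is linear or has width one. Our first result covers both cases.

\begin{theorem}\label{thm:mwis}
MWIS can be solved in polynomial time on graphs given together with
\begin{enumerate}
\item a layout of width at most $s$, for any fixed $s$, or
\item a branch decomposition of width at most one.
\end{enumerate}
\end{theorem}

In the first case the degree of the polynomial is $2^{\Oh(s\log s)}$. Under the ETH, it has to grow
at least linearly with $s$ (Theorem~\ref{thm:eth}).

The proof is based on \emph{containers}. A container for an independent set $I$ at a cut $(A,B)$ is
a set $X$ with $I\cap A\subseteq X\subseteq A$ that has no neighbor in $I\cap B$. Any independent
subset of $X$ can then take the place of $I\cap A$. We show that polynomially many containers
suffice for all independent sets.

This cannot be proved by looking at one cut only. For cuts of sim-value one, the statement contains
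the clique--stable set separation problem, for which G\"o\"os~\cite{Goos} proved a superpolynomial
lower bound (see Lemma~\ref{lem:onecut}). Our argument uses the other cuts of the layout, in two
steps. First, we replace $I\cap A$ by a minimal subset $P$ with the same neighborhood in $B$. The
\emph{leftmost} vertex of $P$ and a private neighbor of it form an edge that passes over all the
rest of $P$. Hence the rest of $P$ lies in a subgraph of smaller width, where containers exist by
induction. Second, these containers separate different parts of $P$ from each other, and we prove
that among any $s+1$ separated parts, one can also be cheaply separated from $I\cap B$. It follows
that $P$ consists of boundedly many cheap parts. The use of private neighbors goes back to the
arguments for $sK_2$-free graphs~\cite{Alekseev,Farber,Yolov}. Dynamic programming over containers,
with a canonical optimum, is in the spirit of Abrishami, Chudnovsky, Pilipczuk, Rz\k{a}\.zewski, and
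Seymour~\cite{ACPRS}.

The same containers handle a much larger family of problems. For an integer $r$ and a sentence
$\varphi$ of counting monadic second-order logic ($\mathsf{CMSO}_2$), the problem
\textsc{$(r,\varphi)$-Induced Subgraph} asks for a maximum-weight set $F\subseteq V(G)$ such that
$G[F]$ has treewidth at most $r$ and satisfies $\varphi$. Problems of this form were introduced by
Fomin, Todinca, and Villanger~\cite{FTV}. They include \textsc{Maximum Induced Matching},
\textsc{Longest Induced Path}, and, by taking complements of solutions, \textsc{Feedback Vertex
Set}. Bodlaender, Fomin, and Korhonen~\cite{BFK} solved them in polynomial time on graphs of bounded
induced matching treewidth.

\begin{theorem}\label{thm:sparse}
For every fixed $r$ and $\varphi$, \textsc{$(r,\varphi)$-Induced Subgraph} can be solved in
polynomial time in both cases of Theorem~\ref{thm:mwis}.
\end{theorem}

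Finally, we consider \textsc{$d$-Scattered Set}, where the chosen vertices must be at pairwise
distance at least $d$. On $H$-free graphs, this problem was studied in~\cite{BLMPTL}. Combining
Theorem~\ref{thm:mwis} with known constructions shows that in our setting the parity of $d$ decides
its complexity.

\begin{theorem}\label{thm:scattered}
Fix $s\ge 2$, and consider $n$-vertex graphs given with a layout of width at most $s$.
\begin{enumerate}
\item For even $d$, \textsc{$d$-Scattered Set} can be solved in polynomial time, even with vertex
weights and with $d$ part of the input.
\item For every fixed odd $d\ge 3$, \textsc{$d$-Scattered Set} is NP-hard and, assuming the ETH,
cannot be solved in time $2^{o(n)}$.
\end{enumerate}
\end{theorem}

These results answer the question about sim-width only in part. We do not obtain polynomial time for
arbitrary branch decompositions of width two or more, and we need the decomposition as part of the
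input. Our results also do not settle whether MWIS is polynomial on all the $H$-free classes
of~\cite{GLMPPR}.

Section~\ref{sec:prelim} fixes notation and gives the basic properties of containers.
Section~\ref{sec:containers} constructs the container families. Theorems~\ref{thm:mwis}
and~\ref{thm:sparse} are derived in Section~\ref{sec:alg}. Section~\ref{sec:scat} proves
Theorem~\ref{thm:scattered} and the lower bound on the exponent.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices
outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. Two vertex sets are \emph{anticomplete}
if they are disjoint and no edge joins them. An \emph{induced matching} is a set of pairwise
anticomplete edges.

A \emph{cut} is an ordered partition $(A,B)$ of $V(G)$, where either side may be empty. An edge
\emph{crosses} the cut if it has one end on each side. We write $\simv(A,B)$ for the maximum size of
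an induced matching consisting of crossing edges.

When a layout is given, we take the vertices to be integers with their usual order. \emph{The cut at
$p$} is $(\{u:u\le p\},\{u:u>p\})$, and the width of the layout is the largest sim-value of these
cuts. Induced subgraphs inherit the layout.

A \emph{branch decomposition} is a rooted tree whose leaves are the vertices of $G$ and whose
internal nodes have two children each. For a node $x$, let $V_x$ be the set of leaves in its
subtree. The cut of $x$ is $(V_x,V(G)\setminus V_x)$, and the width of the decomposition is the
largest sim-value of these cuts. A layout gives a branch decomposition in which every $V_x$ is a
prefix or a single vertex.

\subsection{Containers}

Let $(A,B)$ be a cut and $I$ an independent set. Recall that $X\subseteq A$ is a \emph{container}
for $I$ if $I\cap A\subseteq X$ and $X$ is anticomplete to $I\cap B$. A \emph{container family} for
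$(A,B)$ is a family of subsets of $A$ that includes a container for every independent set of $G$.
For example, $\{\emptyset,\{v\}\}$ is a container family when $A=\{v\}$.

For $W\subseteq A$, we define
\[
W^*=B\setminus N(W)\qquad\text{and}\qquad \widehat{W}=A\setminus N(W^*).
\]
If $X$ is a container for $I$, then $X$ and $X^*$ are anticomplete and $I\subseteq X\cup X^*$.

A \emph{base} of $I$ is an inclusion-wise minimal set $P\subseteq I\cap A$ with
$N(P)\cap B=N(I\cap A)\cap B$. By minimality, every $v\in P$ has a \emph{private neighbor}: a vertex
of $B$ whose only neighbor in $P$ is $v$. The next lemma says that it is enough to capture a base.

\begin{lemma}\label{lem:base}
Let $P$ be a base of $I$, and let $P\subseteq W\subseteq A$ with $W$ anticomplete to $I\cap B$. Then
$\widehat{W}$ is a container for $I$.
\end{lemma}
\begin{proof}
Since $P\subseteq W$, the set $W^*$ is disjoint from $N(P)\cap B=N(I\cap A)\cap B$. Hence
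$I\cap A\subseteq\widehat{W}$. Moreover, $\widehat{W}$ is anticomplete to $W^*$, and
$I\cap B\subseteq W^*$ by the assumption on $W$.
\end{proof}

The following observation is not used later. It shows that a bound on the sim-value of one cut does
not give a small container family for that cut.

\begin{lemma}\label{lem:onecut}
There is no constant $c$ such that every cut of sim-value at most one, in every graph with $n\ge2$
vertices, has a container family of size at most $n^c$.
\end{lemma}
\begin{proof}
Let $H$ be any graph. Put $H$ on $A=V(H)$, put the complement of $H$ on $B=\{v':v\in A\}$, and add
the edges $vv'$. For distinct $u,v\in A$, one of $uv$ and $u'v'$ is an edge, so $\simv(A,B)\le 1$.
Let $S$ be an independent set of $H$ and $K$ a clique of $H$ disjoint from $S$. Then
$S\cup\{v':v\in K\}$ is independent, and any container for it includes $S$ and avoids $K$. Thus a
container family separates every independent set of $H$ from every clique disjoint from it.
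G\"o\"os~\cite{Goos} constructed graphs $H$ for which every family with this property has size
superpolynomial in $|V(H)|$.
\end{proof}

\section{Polynomial families of containers}\label{sec:containers}

Let $(A,B)$ be a cut and $T\subseteq B$ an independent set. To make a set $Z\subseteq A$
anticomplete to $T$, we may have to delete the neighborhoods of very many vertices of $T$. The next
lemma shows that this cannot happen for many pairwise anticomplete sets at once.

\begin{lemma}\label{lem:clean}
Let $(A,B)$ be a cut with $\simv(A,B)\le s$, let $T\subseteq B$ be independent, and let
$Z_0,\dots,Z_s\subseteq A$ be pairwise anticomplete. Then there are an index $i$ and a set
$R\subseteq T$ with $|R|\le s$ such that $Z_i\setminus N(R)$ is anticomplete to $T$.
\end{lemma}
\begin{proof}
Suppose not. We choose edges $x_1y_1,\dots,x_{s+1}y_{s+1}$ one at a time, with $x_j\in\bigcup_iZ_i$
and $y_j\in T$. After $j$ edges have been chosen, let
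\[
T_j=T\setminus N(\{x_1,\dots,x_j\}),
\]
and let $L_j$ be the set of vertices that
\begin{itemize}
\item belong to a set $Z_i$ containing none of $x_1,\dots,x_j$,
\item have a neighbor in $T$, and
\item have no neighbor among $y_1,\dots,y_j$.
\end{itemize}
We maintain the invariant that every vertex of $L_j$ has a neighbor in $T_j$. This holds for $j=0$.

Let $j\le s$. Some $Z_i$ contains none of $x_1,\dots,x_j$. Our assumption, applied to this $Z_i$ and
to $R=\{y_1,\dots,y_j\}$, shows that $L_j\neq\emptyset$. Choose $x_{j+1}\in L_j$ with the fewest
neighbors in $T_j$, and let $y_{j+1}$ be one of these neighbors.

To check the invariant, take $x\in L_{j+1}\subseteq L_j$. It has at least as many neighbors in $T_j$
as $x_{j+1}$ has, and it is not adjacent to $y_{j+1}$. Therefore it has a neighbor in
$T_j\setminus N(x_{j+1})=T_{j+1}$.

The vertices $x_1,\dots,x_{s+1}$ lie in different sets $Z_i$, so they are distinct and pairwise
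nonadjacent. For $i<j$, the vertex $x_j\in L_{j-1}$ is not adjacent to $y_i$, and the vertex
$y_j\in T_{j-1}$ is not adjacent to $x_i$. In particular $y_1,\dots,y_{s+1}$ are distinct, and they
are pairwise nonadjacent because $T$ is independent. We have found an induced matching of $s+1$
crossing edges, a contradiction.
\end{proof}

We now prove the main combinatorial result. Put $c_0=0$ and $c_s=(s+1)^2(c_{s-1}+6)$ for $s\ge1$, so
that $c_s=2^{\Oh(s\log s)}$.

\begin{theorem}\label{thm:linear}
Let $n\ge 2$, and let $G$ be a graph with at most $n$ vertices and a layout of width at most $s$.
Then every cut of the layout has a container family of size at most $n^{c_s}$. These families can be
computed in time $n^{\Oh(c_s+1)}$.
\end{theorem}
\begin{proof}
We use induction on $s$. Let $(A,B)$ be a cut of the layout. If $s=0$, then $G$ has no edges and
$\{A\}$ is a container family. Assume that $s\ge 1$.

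For every edge $vw$ with $v\in A$ and $w\in B$, define
\[
G_{vw}=G\bigl[\{u\in A: u>v\}\setminus N[\{v,w\}]\bigr].
\]

\begin{claim}\label{cl:drop}
The layout of $G_{vw}$ has width at most $s-1$.
\end{claim}
\begin{proof}
Let $M$ be a nonempty induced matching of $G_{vw}$ whose edges all cross the cut at $q$. Every vertex
of $G_{vw}$ lies strictly between $v$ and $w$, so $v<q<w$. Thus $vw$ crosses the cut of $G$ at $q$.
This edge is anticomplete to $V(G_{vw})$, so $M\cup\{vw\}$ is an induced matching of $G$, and
$|M|+1\le s$.
\end{proof}

By induction, we can fix a container family of size at most $n^{c_{s-1}}$ for every cut of the layout
of every graph $G_{vw}$. A \emph{$vw$-side} is a set $X$ or $X^*$, where $X$ belongs to one of the
families of $G_{vw}$, and $X^*$ is taken in $G_{vw}$ with respect to the corresponding cut. A
\emph{$vw$-cell} is the empty set, or a set
\[
(Y_0\cap\dots\cap Y_s)\setminus N(R),
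\]
where $Y_0,\dots,Y_s$ are $vw$-sides, not necessarily distinct, and $R\subseteq B$ has size at most
$s$. All cells are subsets of $A$.

Let $\cX$ consist of the sets $\widehat{W}$, taken in $G$ with respect to $(A,B)$, for the following
choices of $W$:
\begin{itemize}
\item $W=\emptyset$;
\item for some crossing edge $vw$, the set $W$ is the union of $s+1$ $vw$-cells and of a nonempty set
of at most $s+1$ vertices of $A$.
\end{itemize}

We first bound $|\cX|$. For a fixed edge $vw$ there are at most
$2(n+1)n^{c_{s-1}}\le n^{c_{s-1}+3}$ sides. As $|B|\le n-1$, there are at most $n^s$ choices of $R$.
Hence there are at most $n^{(s+1)(c_{s-1}+4)}$ cells, including the empty one, and
\[
|\cX|\le 1+n^2\cdot n^{(s+1)^2(c_{s-1}+4)}\cdot n^{s+1}\le n^{c_s}.
\]
The construction makes at most $n^2$ recursive calls for each of at most $n+1$ cuts and otherwise
only enumerates these choices. This gives the stated running time.

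It remains to show that $\cX$ includes a container for every independent set $I$. Let $T=I\cap B$,
and let $P$ be a base of $I$. If $P=\emptyset$, then Lemma~\ref{lem:base} applies with
$W=\emptyset$. Otherwise, let $v$ be the smallest vertex of $P$, and let $w\in B$ be a private
neighbor of $v$. The vertices of $P'=P\setminus\{v\}$ are larger than $v$ and adjacent to neither $v$
nor $w$. So $P'$ is an independent set of $G_{vw}$.

Call a subset of $P'$ \emph{cheap} if it is contained in a $vw$-cell that is anticomplete to $T$. The
empty set is cheap. We split $P'$ into blocks from left to right. As long as the remaining part of
$P'$ is not cheap, we remove its shortest initial segment that is not cheap. Let $Q_0,Q_1,\dots$ be
the removed blocks, in this order.

\begin{claim}\label{cl:blocks}
At most $s$ blocks are removed.
\end{claim}
\begin{proof}
Suppose that $Q_0,\dots,Q_s$ all exist, and let $q_i=\max Q_i$. Let $X_i$ be a container for $P'$
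from the family of the cut of $G_{vw}$ at $q_i$. Then $Q_i\subseteq X_i$, and $Q_j\subseteq X_i^*$
for all $j>i$. Put
\[
Z_i=X_0^*\cap\dots\cap X_{i-1}^*\cap X_i\qquad(0\le i\le s).
\]
The set $Z_i$ is an intersection of at most $s+1$ sides, and it contains $Q_i$. For $i<j$ we have
$Z_i\subseteq X_i$ and $Z_j\subseteq X_i^*$, so $Z_i$ and $Z_j$ are anticomplete.

Apply Lemma~\ref{lem:clean} in $G$ to the cut $(A,B)$. We get an index $i$ and a set $R\subseteq T$
of size at most $s$ such that the cell $Z_i\setminus N(R)$ is anticomplete to $T$. Both $Q_i$ and $R$
are subsets of the independent set $I$, so this cell still contains $Q_i$. Thus $Q_i$ is cheap, a
contradiction.
\end{proof}

Each removed block becomes cheap after its last vertex is deleted, and the part of $P'$ left at the
end is cheap. By Claim~\ref{cl:blocks}, $P$ is therefore contained in a set $W$ that is the union of
\begin{itemize}
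\item $s+1$ cells, possibly empty, each anticomplete to $T$, and
\item the vertex $v$ and the last vertices of the at most $s$ blocks.
\end{itemize}
The vertices in the second item belong to $I$, so $W$ is anticomplete to $T$. By
Lemma~\ref{lem:base}, $\widehat{W}\in\cX$ is a container for $I$.
\end{proof}

Linearity was used in Claim~\ref{cl:drop}: the single edge $vw$ crosses every cut that can split
$P'$. In a general branch decomposition, different cuts need different edges. For width one this
causes no difficulty, since there is only one level of recursion.

\begin{theorem}\label{thm:one}
Given an $n$-vertex graph with a branch decomposition of width at most one, we can compute in
polynomial time a container family of size $\Oh(n^{14})$ for the cut of every node.
\end{theorem}
\begin{proof}
Let $(A,B)$ be the cut of a node $x$. In this proof, a \emph{cell} is the empty set or a set
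\[
C\setminus\bigl(N[\{v,w\}]\cup N(R)\bigr),
\]
where $C$ is $V_y$ or $A\setminus V_y$ for a node $y$ in the subtree of $x$, where $vw$ is an edge,
and where $R\subseteq B$ has size at most one. There are $\Oh(n^4)$ cells. Let $\cX$ consist of the
sets $\widehat{W}$, where $W$ is the union of three cells and at most two vertices of $A$. Then
$|\cX|=\Oh(n^{14})$.

Let $I$ be independent, let $T=I\cap B$, and let $P$ be a base of $I$. We may assume that
$P\ne\emptyset$, as otherwise $W=\emptyset$ works. Call a set $Z\subseteq A$ \emph{cleanable} if
$Z\setminus N(R)$ is anticomplete to $T$ for some $R\subseteq T$ with $|R|\le1$. Note that
$Z\setminus N(R)$ still contains $Z\cap I$.

Call a node $y$ in the subtree of $x$ \emph{active} if $P\cap V_y\neq\emptyset$. For each active $y$,
choose $v_y\in P\cap V_y$ and a private neighbor $w_y\in B$ of $v_y$, and put
\[
Z_y=V_y\setminus N[\{v_y,w_y\}],\qquad Z'_y=(A\setminus V_y)\setminus N[\{v_y,w_y\}].
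\]
Then $P\cap V_y\subseteq Z_y\cup\{v_y\}$ and $P\setminus V_y\subseteq Z'_y$. The sets $Z_y$ and
$Z'_y$ are anticomplete, because an edge between them would form, together with $v_yw_y$, an induced
matching of size two crossing the cut of $y$. By Lemma~\ref{lem:clean} with $s=1$, at least one of
$Z_y$ and $Z'_y$ is cleanable.

The set $Z'_x$ is empty, and hence cleanable. Choose a lowest active node $y$ for which $Z'_y$ is
cleanable. If $y$ is a leaf, then $P\subseteq Z'_y\cup\{v_y\}$. Otherwise $Z_z$ is cleanable for
every active child $z$ of $y$, and $P$ is contained in the union of $Z'_y$ and the sets
$Z_z\cup\{v_z\}$ over these children. In either case, $P$ is covered by three cells anticomplete to
$T$ and at most two vertices of $P$. Lemma~\ref{lem:base} now gives a container for $I$ in $\cX$.
\end{proof}

\section{Polynomial-time algorithms based on containers}\label{sec:alg}

In this section we assume that $G$ comes with a branch decomposition and with a container family
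$\cX_x$, of size at most $K$, for the cut of every node $x$. By Theorems~\ref{thm:linear}
and~\ref{thm:one}, in both cases of Theorem~\ref{thm:mwis} we can arrange this with $K$ polynomial in
$n$.

Let $V(G)=\{1,\dots,n\}$, and let $\mathbf{w}$ be the weight function. We compare vertex sets $Q$ by
the pairs $\bigl(\mathbf{w}(Q),\sum_{u\in Q}2^u\bigr)$ in lexicographic order, and call the larger
set \emph{better}. This is a strict total order, so every feasible instance has a unique best
solution. If $Q$ is better than $Q'$ and $D$ is disjoint from both, then $Q\cup D$ is better than
$Q'\cup D$.

\subsection{Independent sets}

The following lemma implies Theorem~\ref{thm:mwis}.

\begin{lemma}\label{lem:dp}
MWIS can be solved in time $(Kn)^{\Oh(1)}$.
\end{lemma}
\begin{proof}
We compute bottom-up a list $\mathcal{L}_x$ of at most $K$ independent subsets of $V_x$. If $x$ is a
leaf, its \emph{candidates} are the two subsets of $V_x$. If $x$ has children $y$ and $z$, its
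candidates are the independent sets of the form $Q\cup Q'$ with $Q\in\mathcal{L}_y$ and
$Q'\in\mathcal{L}_z$. For every $X\in\cX_x$, we put into $\mathcal{L}_x$ the best candidate contained
in $X$, if there is one. The output is the best set in the list of the root.

Let $I$ be the best independent set of $G$. We prove by induction that
$I\cap V_x\in\mathcal{L}_x$ for every $x$. By the induction hypothesis, or directly if $x$ is a leaf,
$I\cap V_x$ is a candidate. Let $X\in\cX_x$ be a container for $I$. For every independent
$Q\subseteq X$, the set $Q\cup(I\setminus V_x)$ is independent, so $Q$ is not better than
$I\cap V_x$. Hence $I\cap V_x$ is the candidate selected for $X$.
\end{proof}

\subsection{Sparse induced subgraphs}

We first extend containers from independent sets to sets that induce graphs of bounded treewidth. Let
$s$ be an upper bound on the width of the decomposition, and put $b=2s(r+1)$. Let $\cX^r_x$ be the
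family of all sets
\[
\bigcup_{i=0}^{r}\ \bigcap_{j=0}^{r}X_{ij}\qquad\text{with all } X_{ij}\in\cX_x .
\]
Its size is at most $K^{(r+1)^2}$.

\begin{lemma}\label{lem:sparsecont}
Let $G[F]$ have treewidth at most $r$, and let $(A,B)$ be the cut of a node $x$. Then there are
$S\subseteq F$ with $|S|\le b$ and $X\in\cX^r_x$ such that $(F\cap A)\setminus S\subseteq X$ and $X$
is anticomplete to $(F\cap B)\setminus S$.
\end{lemma}
\begin{proof}
Let $M$ be a maximal matching among the crossing edges of $G[F]$, and let $S$ be the set of its ends.
Contracting the edges of $M$ in $G[S]$ gives a graph of treewidth at most $r$, which is
$(r+1)$-colorable. Each color class corresponds to an induced matching of $G$ consisting of crossing
edges. Thus $|M|\le s(r+1)$ and $|S|\le b$.

By the maximality of $M$, the sets $(F\cap A)\setminus S$ and $(F\cap B)\setminus S$ are
anticomplete. Partition the first into independent sets $A_0,\dots,A_r$ and the second into
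independent sets $B_0,\dots,B_r$. Each $A_i\cup B_j$ is independent; let $X_{ij}\in\cX_x$ be a
container for it. Then $\bigcap_jX_{ij}$ contains $A_i$ and is anticomplete to every $B_j$. The union
of these intersections is the required set $X$.
\end{proof}

A \emph{boundaried graph} is a graph with a distinguished sequence of distinct vertices, its
boundary. Two boundaried graphs with boundaries of equal length are \emph{glued} by identifying
corresponding boundary vertices and merging parallel edges. We use the following standard form of
Courcelle's theorem~\cite{Courcelle}.

\begin{theorem}\label{thm:courcelle}
For every $\mathsf{CMSO}_2$ sentence $\psi$ and every $b$, the boundaried graphs with at most $b$
boundary vertices can be divided into finitely many \emph{types} with the following properties. If
$H_1$ and $H_2$ have the same type, then their boundaries have the same length, and gluing any
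boundaried graph to $H_1$ gives a graph satisfying $\psi$ if and only if gluing it to $H_2$ does. For
every fixed $r$, the type of a boundaried graph of treewidth at most $r$ can be computed in
polynomial time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Having treewidth at most $r$ is characterized by finitely many forbidden minors, and so it is
expressible in $\mathsf{CMSO}_2$. Let $\psi$ say that the graph has treewidth at most $r$ and
satisfies $\varphi$. We use the types given by Theorem~\ref{thm:courcelle} for $\psi$ and $b$.

A \emph{state} at a node $x$ is a triple $(S,X,\tau)$, where $S\subseteq V(G)$ has size at most $b$,
where $X\in\cX^r_x$, and where $\tau$ is a type. There are polynomially many states. A set
$Q\subseteq V_x$ \emph{fits} this state if
\begin{enumerate}
\item $S\cap V_x\subseteq Q\subseteq X\cup S$,
\item $G[Q\cup S]$ has treewidth at most $r$, and
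\item $G[Q\cup S]$, with boundary $S$ in increasing order, has type $\tau$.
\end{enumerate}
These conditions can be tested in polynomial time.

We again compute lists $\mathcal{L}_x$ bottom-up. The candidates at a leaf $x$ are the two subsets of
$V_x$. The candidates at a node with children $y$ and $z$ are all sets $Q\cup Q'$ with
$Q\in\mathcal{L}_y$ and $Q'\in\mathcal{L}_z$. For each state, we keep the best candidate that fits
it. The output is the best set $Q$ in the list of the root for which $G[Q]$ satisfies $\psi$. If
there is none, we report that the instance has no solution. The running time is polynomial.

Suppose that a solution exists, and let $F$ be the best one. It suffices to prove by induction that
$F\cap V_x\in\mathcal{L}_x$ for every $x$. As before, $F\cap V_x$ is a candidate. Take $S$ and $X$
from Lemma~\ref{lem:sparsecont}, and let $\tau$ be the type of $G[(F\cap V_x)\cup S]$ with boundary
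$S$. Then $F\cap V_x$ fits $(S,X,\tau)$.

Let $Q$ be any set that fits this state, and put $D=F\setminus(V_x\cup S)$. Since
$S\cap V_x\subseteq Q$ and $S\subseteq F$, we have
\[
Q\cup(F\setminus V_x)=Q\cup S\cup D.
\]
The set $Q\setminus S$ is contained in $X$, and hence anticomplete to $D$. Therefore
$G[Q\cup(F\setminus V_x)]$ is obtained by gluing $G[Q\cup S]$ and $G[D\cup S]$ along $S$. In the same
way, $G[F]$ is obtained by gluing $G[(F\cap V_x)\cup S]$ and $G[D\cup S]$. The first parts of the two
gluings have the same type, so $Q\cup(F\setminus V_x)$ is a solution. By the choice of $F$, the set
$Q$ is not better than $F\cap V_x$. Hence $F\cap V_x$ is kept for this state.
\end{proof}

\section{Scattered Set}\label{sec:scat}

The \emph{$k$-th power} $G^k$ has vertex set $V(G)$, and two distinct vertices are adjacent in it if
their distance in $G$ is at most $k$. The $d$-scattered sets of $G$ are exactly the independent sets
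of $G^{d-1}$. The good behavior of odd powers with respect to parameters defined by induced matchings
is known; see Lima, Milani\v{c}, Mur\v{s}i\v{c}, Okrasa, Rz\k{a}\.zewski, and
\v{S}torgel~\cite{Lima}. We include the short proof of the form that we need.

\begin{lemma}\label{lem:power}
For every $j\ge0$, the sim-value of a cut $(A,B)$ in $G^{2j+1}$ is at most its sim-value in $G$.
\end{lemma}
\begin{proof}
Let $a_1b_1,\dots,a_mb_m$ be an induced matching of $G^{2j+1}$ with $a_i\in A$ and $b_i\in B$. Let
$Q_i$ be a shortest path from $a_i$ to $b_i$ in $G$. It has at most $2j+1$ edges, so each of its
vertices is within distance $j$ of $a_i$ or $b_i$. If two of these paths intersected or were joined
by an edge, then an end of one would be within distance $2j+1$ of an end of the other. This is
impossible because the matching is induced. So the paths are pairwise anticomplete. Taking one
crossing edge from each gives an induced matching of size $m$ in $G$.
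\end{proof}

If $d$ is even, then by Lemma~\ref{lem:power} the given layout has width at most $s$ in $G^{d-1}$.
Applying Theorem~\ref{thm:mwis} to this graph proves the first part of Theorem~\ref{thm:scattered}.

\subsection{Lower bounds}

We use two standard facts; see~\cite{book}. \textsc{Maximum Independent Set} is NP-hard on graphs of
maximum degree~$3$, and under the ETH it cannot be solved on them in time $2^{o(n)}$. Also, under the
ETH, there is no $f(k)\,n^{o(k)}$-time algorithm, for any computable $f$, that decides whether a
graph partitioned into $k$ cliques has an independent set of size $k$.

For $d=3$, the reduction below is the one from~\cite{BLMPTL}. The hardness of odd $d$ on chordal
graphs is due to Eto, Guo, and Miyano~\cite{EGM}; what we need in addition is a layout of small
width.

\begin{proof}[Proof of Theorem~\ref{thm:scattered}(2)]
Write $d=2\ell+3$. Let $G$ be a nonempty $n$-vertex graph with maximum degree at most $3$ and no
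isolated vertices. We construct a graph $G'$ as follows. Start with a clique $C$ that has one vertex
for each edge of $G$. For each $v\in V(G)$, add a path $Q_v$ with $\ell$ edges, and join its first
vertex to the vertices of $C$ that represent the edges incident with $v$. Then $G'$ has $\Oh(dn)$
vertices.

The first vertices of distinct paths $Q_u$ and $Q_v$ are at distance $2$ if $uv\in E(G)$, and at
distance $3$ otherwise. Their last vertices are therefore at distance $d-1$ or $d$, respectively. So
every independent set of $G$ gives a $d$-scattered set of $G'$ of the same size.

Conversely, consider a $d$-scattered set of $G'$ with at least two vertices. It avoids $C$, because
each vertex of $C$ is within distance $\ell+2<d$ of all vertices. It has at most one vertex on each
path, and it cannot meet both $Q_u$ and $Q_v$ if $uv\in E(G)$. So it gives an independent set of $G$
of the same size. The two optima are thus equal.

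Finally, order $V(G')$ by listing $C$ first and then the paths one after another, each in its natural
order. An induced matching has at most one edge that meets $C$, and each cut of this layout is
crossed by at most one edge that avoids $C$. Hence the layout has width at most $2$.
\end{proof}

We finish by showing that the exponent in Theorem~\ref{thm:mwis} must depend on the width.

\begin{theorem}\label{thm:eth}
Assuming the ETH, there is no computable $f$ such that MWIS can be solved in time $f(s)\,n^{o(s)}$ on
graphs given with a layout of width at most $s$.
\end{theorem}
\begin{proof}
If $V(G)$ is partitioned into $k$ cliques, then $G$ has no induced matching with more than $k$ edges.
Every layout of $G$ then has width at most $k$, and the claim follows from the second fact above.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPRS}
T.~Abrishami, M.~Chudnovsky, M.~Pilipczuk, P.~Rz\k{a}\.zewski, and P.~Seymour.
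Induced subgraphs of bounded treewidth and the container method.
In \emph{SODA 2021}.

\bibitem{Alekseev}
V.~E. Alekseev.
On the number of maximal independent sets in graphs from hereditary classes.
In \emph{Combinatorial-Algebraic Methods in Discrete Optimization}, 1991. In Russian.

\bibitem{BLMPTL}
G.~Bacs\'o, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, Zs.~Tuza, and E.~J. van Leeuwen.
Subexponential-time algorithms for Maximum Independent Set in $P_t$-free and broom-free graphs.
arXiv:1804.04077, 2018.

\bibitem{BKR}
B.~Bergougnoux, T.~Korhonen, and I.~Razgon.
New width parameters for independent set: one-sided-mim-width and neighbor-depth.
In \emph{WG 2023}.

\bibitem{BFK}
H.~L. Bodlaender, F.~V. Fomin, and T.~Korhonen.
Finding sparse induced subgraphs on graphs of bounded induced matching treewidth.
Preprint, 2025.

\bibitem{BTV}
B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle.
Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems.
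\emph{Theoretical Computer Science}, 511, 2013.

\bibitem{Courcelle}
B.~Courcelle.
The monadic second-order logic of graphs. I. Recognizable sets of finite graphs.
\emph{Information and Computation}, 85, 1990.

\bibitem{book}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and
S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{EGM}
H.~Eto, F.~Guo, and E.~Miyano.
Distance-$d$ independent set problems for bipartite and chordal graphs.
\emph{Journal of Combinatorial Optimization}, 27, 2014.

\bibitem{Farber}
M.~Farber.
On diameters and radii of bridged graphs.
\emph{Discrete Mathematics}, 73, 1989.

\bibitem{FTV}
F.~V. Fomin, I.~Todinca, and Y.~Villanger.
Large induced subgraphs via triangulations and CMSO.
\emph{SIAM Journal on Computing}, 44, 2015.

\bibitem{GL}
P.~Gartland and D.~Lokshtanov.
Independent set on $P_k$-free graphs in quasi-polynomial time.
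In \emph{FOCS 2020}.

\bibitem{GLMPPR}
P.~Gartland, D.~Lokshtanov, T.~Masa\v{r}\'ik, M.~Pilipczuk, M.~Pilipczuk, and P.~Rz\k{a}\.zewski.
Maximum weight independent set in graphs with no long claws in quasi-polynomial time.
In \emph{STOC 2024}.

\bibitem{Goos}
M.~G\"o\"os.
Lower bounds for clique vs.\ independent set.
In \emph{FOCS 2015}.

\bibitem{KKST}
D.~Y. Kang, O.~Kwon, T.~J.~F. Str{\o}mme, and J.~A. Telle.
A width parameter useful for chordal and co-comparability graphs.
\emph{Theoretical Computer Science}, 704, 2017.

\bibitem{Lima}
P.~T. Lima, M.~Milani\v{c}, P.~Mur\v{s}i\v{c}, K.~Okrasa, P.~Rz\k{a}\.zewski, and K.~\v{S}torgel.
Tree decompositions meet induced matchings: beyond Max Weight Independent Set.
In \emph{ESA 2024}.

\bibitem{Yolov}
N.~Yolov.
Minor-matching hypertree width.
In \emph{SODA 2018}.

\end{thebibliography}
\end{document}
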